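\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Maximum of the partial-state fidelity susceptibility in long-range XXZ models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The partial-state fidelity susceptibility at ground-state level crossings is known for a few exactly solvable models. We determine its maximum over all crossings for easy-plane XXZ models of $N$ spins, in any dimension $d$, whose couplings decay as $r^{-\alpha}$ with $0\le\alpha<4d/3$. We prove that the maximum lies at the saturation field and is asymptotic to $N/g^2$, where $g$ is the two-magnon scattering constant. For XY couplings this is the Lipkin-Meshkov-Glick value $N/4$ when $\alpha\le d$, and $NG^2/4$ when $\alpha>d$, with $G$ the lattice Green function at the origin. The proof uses no exact solution. It rests on a lower bound for the distance between neighboring crossings, valid at every magnetization.
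\end{abstract}

\maketitle

Fidelity locates a quantum phase transition by comparing ground states at nearby values of a parameter, and its leading response, the fidelity susceptibility, carries critical exponents \cite{Zanardi,You,Gu}. If the driving term is conserved, the ground state changes only through level crossings, and one has to compare reduced states \cite{Zhou,Paunkovic}. Kwok, Ho, and Gu \cite{KHG} defined a partial-state fidelity susceptibility for this situation. They found that its maximum over the crossings grows as $N/4$ in the isotropic Lipkin-Meshkov-Glick (LMG) model and as $N^3$ in the antiferromagnetic Heisenberg chain, and they suggested that the divergence is general. Two-site states of the LMG model were treated in Ref.~\cite{Ma}.

These results depend on exact spectra, and for the chain the position of the maximum was found numerically. The difficulty in other models is that the susceptibility at a crossing is inversely proportional to the squared distance to the next one. This distance is a second difference of ground-state energies, typically of order $1/N$, and it must be bounded from below at every magnetization. Jiang \cite{Jiang} and Wei \cite{Wei} recently proved that it is nonnegative for XXZ models with anisotropy $|\Delta|\le1$ on arbitrary weighted graphs. That theorem orders the crossings, but it gives no upper bound on the susceptibility.

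In this paper we prove a quantitative form of their inequality and apply it to XXZ models with power-law couplings \cite{Defenu}. We obtain the position of the maximum and its amplitude. The models include the LMG model, models with summable interactions for which the mean-field amplitude is wrong, and the Heisenberg antiferromagnet with an arbitrarily weak long-range XY exchange.

We follow the definitions of Ref.~\cite{KHG}. Suppose that a translation-invariant ground state has $j$ down spins when the field lies in $(h_j,h_{j-1})$. One spin is then in the state ${\rm diag}(1-j/N,j/N)$. The partial-state fidelity across $h_j$ and its susceptibility are
\begin{align}
F_j&=\frac{\sqrt{(N-j)(N-j-1)}+\sqrt{j(j+1)}}{N},\label{eq:F}\\
\chi_j&=\frac{-2\ln F_j}{(h_j-h_{j+1})^2}.\label{eq:chi}
\end{align}
We consider $h_j\ge0$, that is, $j\le(N-1)/2$. Below, $c$ and $C$ are positive constants that depend on neither the size nor the magnetization.

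{\it The long-range XXZ model:} On a $d$-dimensional torus with $N=L^d$ sites, let
\begin{align}
H=&-\sum_{\{x,y\}}\left[J_{xy}(\sigma^1_x\sigma^1_y+\sigma^2_x\sigma^2_y)-J^z_{xy}\sigma^3_x\sigma^3_y\right]\nonumber\\
&-h\sum_x\sigma^3_x .
\end{align}
The couplings are even functions of $r=x-y$, with $|J^z|\le J$ and $\sum_{r\ne0}J(r)=1$. We identify the torus with a box centered at the origin of $\mathbb Z^d$ and put
\[
D=J-|J^z|,\quad U=2(J+J^z),\quad \epsilon=N\min_{r\neq0}D(r).
\]
Note that $0\le U\le4J$. We treat two classes.

(K) Kac-normalized couplings: $J(r)\propto|r|^{-\alpha}$ with $0\le\alpha\le d$, and $J^z=\Delta J$ with $|\Delta|<1$. Here $\epsilon\ge c$ for $\alpha<d$, and $\epsilon\ge c/\ln N$ for $\alpha=d$.

(S) Summable couplings: $J$ and $J^z$ converge in $\ell^1(\mathbb Z^d)$ as $L\to\infty$, and $D(r)\ge c|r|^{-\alpha}$ with $\alpha=d(1+\beta)$, $0<\beta<1$. Here $\epsilon\ge cN^{-\beta}$.

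Our main result concerns class (K), and class (S) with $\beta<1/3$. {\it The ground state passes through every magnetization, and for all sufficiently large $L$}
\begin{equation}
\max_j\chi_j=\chi_0=[1+o(1)]\,\frac{N}{g^2}.\label{eq:main}
\end{equation}
{\it In class (K), $g=2(1+\Delta)$. In class (S), $g>0$ is given by Eq.~(\ref{eq:g}).}

To prove it we regard the down spins as particles occupying a set $S$, and write $S+y$ and $S-x$ for adding and removing a site. In the sector $|S|=k$ we have $H=2\mathcal H+2(h-h_0)k$ up to a $k$-independent constant. Here $h_0=\frac12\sum_rU(r)$ and $\mathcal H=K+V$, with
\begin{align}
(K\psi)(S)&=\sum_{x\in S,\,y\notin S}J_{xy}[\psi(S)-\psi(S-x+y)],\nonumber\\
V(S)&=\sum_{\{x,y\}\subset S}U_{xy}.
\end{align}
By the Perron-Frobenius theorem, $\mathcal H$ has a unique ground state $\psi_k$ in each sector, which is positive and translation invariant. Its energy is $E_k$, with $E_0=E_1=0$. Sectors $j$ and $j+1$ cross at $h_j=h_0-(E_{j+1}-E_j)$, so the spacings are
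\begin{equation}
\delta_k=h_{k-1}-h_k=E_{k+1}-2E_k+E_{k-1}.
\end{equation}

{\it Spacing of the level crossings:} We show that, for $1\le k\le N-1$,
\begin{equation}
\delta_k\ge\min_{|T|=k,\ x\in T}\frac{2\sum_{y\notin T}D_{xy}\,\psi_{k+1}(T+y)}{\sum_{y\notin T}\psi_{k+1}(T+y)}.\label{eq:key}
\end{equation}
For the LMG model this is an equality. The quadratic forms used below come from the theory of Lorentzian and stable polynomials \cite{BH,BBL}, which also underlies Refs.~\cite{Jiang,Wei}. We extract a rate from them by a tensor maximum principle of Hamilton's type \cite{Hamilton}.

Let $u=e^{-t\mathcal H}1$, where $1$ is the constant function on all sets. Then $u>0$ and
\[
\dot u(T)=\sum_{x\in T,\,y\notin T}J_{xy}\,u(T-x+y)-W(T)u(T),
\]
with $W(T)=|T|+2\sum_{\{x,y\}\subset T}J^z_{xy}$. Let $\gamma(t)>0$ be the right side of Eq.~(\ref{eq:key}) with $u$ in place of $\psi_{k+1}$. Fix $0<\lambda<1$ and put $\theta(t)=\exp[-\lambda\int_0^t\gamma(s)ds]$.

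For $|S|=k-1$, a real vector $v$ indexed by the sites outside $S$, and a real number $\tau$, define
\begin{align}
Q_S(v,\tau)=&\sum_{x\ne y}v_xv_y\,u(S+x+y)\nonumber\\
&-2\tau\sum_xv_x\,u(S+x)+\frac{\tau^2u(S)}{\theta}.
\end{align}
Here $x,y\notin S$, and sums over $x\neq y$ run over ordered pairs. The minimum over $\tau$ is attained at $\tau=\theta\sum_xv_xu(S+x)/u(S)$. We denote its value by $-\Phi_S(v)$, a quadratic form in $v$. At $t=0$ we have $\Phi_S(v)=\sum_xv_x^2$. We claim that every $\Phi_S$ stays positive definite.

Differentiating at fixed $v$ and $\tau$ gives
\begin{align}
\dot Q_S=&\sum_{x\in S,\,y\notin S}J_{xy}\,Q_{S-x+y}(v,\tau)\nonumber\\
&-2\sum_{x\ne y}(J_{xy}v_x^2+J^z_{xy}v_xv_y)\,u(S+x+y)\nonumber\\
&-W(S)Q_S+\sum_{y\notin S}\ell_y\,\partial_yQ_S+\lambda\gamma\frac{\tau^2u(S)}{\theta}.\label{eq:Qdot}
\end{align}
Here $\partial_y=\partial/\partial v_y$ and
\[
\ell_y=\sum_{x\notin S+y}J_{xy}v_x-\Big(1+2\sum_{z\in S}J^z_{yz}\Big)v_y .
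\]
The first line of Eq.~(\ref{eq:Qdot}) collects the hops of particles of $S$. In it the component $v_y$ is dropped and the new component $v_x$ is zero. The hops of the added particles give $\sum_{x\ne y}J_{xy}v_x[\partial_yQ_S-2v_xu(S+x+y)]$. The remaining terms come from $W$ and $\dot\theta$.

Suppose the claim first fails at time $t$. All the forms are then positive semidefinite, and $\Phi_S(v)=0$ for some $S$ and $v\ne0$. With the minimizing $\tau$ we have $Q_S=0$, $\partial_yQ_S=0$ for every $y$, and
\[
\frac{\tau^2u(S)}{\theta}=\sum_{x\ne y}v_xv_yu(S+x+y)\le\sum_{x\ne y}v_x^2u(S+x+y).
\]

Consider a term $S'=S-x+y$ of the first line. Since $S'+x=S+y$, changing the component $v_x$ from $0$ to $s$ changes $Q_{S'}$ by $s\,\partial_yQ_S=0$. Since $u(S'+x)>0$, we can choose $s$ so that our $\tau$ is also the minimizer for $S'$. Hence $Q_{S'}=-\Phi_{S'}\le0$.

By $2|v_xv_y|\le v_x^2+v_y^2$, the second line is at most $-2\sum_{x\ne y}D_{xy}v_x^2u(S+x+y)$. The definition of $\gamma$, with $T=S+x$, now gives
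\[
\dot Q_S\le-(1-\lambda)\gamma\sum_{x\ne y}v_x^2\,u(S+x+y)<0 .
\]
So $\Phi_S(v)$ has a positive derivative at its first zero, which is impossible. The claim follows.

Taking all $v_x=1$, we obtain
\[
u(S)\sum_{x\ne y}u(S+x+y)\le\theta(t)\Big[\sum_xu(S+x)\Big]^2 .
\]
As $t\to\infty$, $e^{tE_j}u$ tends to a positive multiple of $\psi_j$ in sector $j$. Comparing exponential rates and letting $\lambda\to1$ proves Eq.~(\ref{eq:key}). In particular,
\begin{equation}
\delta_k\ge2\epsilon/N>0,\label{eq:crude}
\end{equation}
so each crossing flips exactly one spin.

{\it The ground-state wave function:} In class (S), Eq.~(\ref{eq:crude}) is too weak near saturation. To improve it we need bounds on $\psi=\psi_{k+1}$ that hold in every configuration. For $|T|=k\le N/2$, let $m(T)$ be the mean of $\psi(T+y)$ over $y\notin T$, and let
\[
\kappa=\max_{T,\,y\notin T}\psi(T+y)/m(T).
\]

The operator $-K$ generates the process that exchanges the contents of sites $x$ and $y$ at rate $J_{xy}$ \cite{Toth}. Start it with red particles on $T$ and a blue particle at $y$. With $t=8/\epsilon$, the Feynman-Kac formula reads
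\begin{equation}
\psi(T+y)=e^{tE_{k+1}}\mathbb E\Big[e^{-\int_0^tV(T_s)ds-Y}\psi(T_t+y_t)\Big],\label{eq:FK}
\end{equation}
where $Y=\int_0^t\sum_{x\in T_s}U(x-y_s)\,ds$.

The red set is itself a Markov process, so we may sample its path first. Given that path, let $p_s$ be the law of the blue position. Between red jumps it obeys
\begin{equation}
\dot p_s(y)=\sum_{z\notin T_s}J_{yz}[p_s(z)-p_s(y)],\label{eq:heat}
\end{equation}
and a red jump only permutes its values. Thus a uniform law stays uniform, and $P_s=\max_yp_s(y)$ does not increase.

All rates are at least $\epsilon/N$, so the blue position is redrawn uniformly at rate at least $\epsilon/2$. Therefore $p_t$ is $1-\eta$ times the uniform law plus $\eta$ times another probability law, where $\eta=e^{-4}<0.02$. Moreover, the conditional mean of $Y$ is at most $4k\int_0^tP_s\,ds$. Let $b$ bound this quantity for all red paths. Using $1-Y\le e^{-Y}\le1$ in Eq.~(\ref{eq:FK}), we find for any initial law $p_0$
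\begin{equation}
1-\eta-\kappa b\le\frac{\sum_yp_0(y)\psi(T+y)}{\mathcal Z(T)}\le1+\eta\kappa,\label{eq:two}
\end{equation}
where $\mathcal Z(T)=e^{tE_{k+1}}\mathbb E[e^{-\int_0^tV(T_s)ds}m(T_t)]$ does not depend on $p_0$.

Let $k\le N\epsilon/640$. For uniform $p_0$ we may take $b=64k/(N\epsilon)\le0.1$. If $\kappa$ were equal to $2$, Eq.~(\ref{eq:two}) would give $m(T)\ge0.78\mathcal Z(T)$ and $\psi(T+y)\le1.04\mathcal Z(T)$ for all $T$ and $y$, a contradiction. The same argument applies when $V$ is multiplied by any factor in $[0,1]$. As this factor increases from zero, $\kappa$ varies continuously from the value $1$. Hence
\begin{equation}
\psi_{k+1}(T+y)<2m(T)\quad\text{for }k\le N\epsilon/640.\label{eq:harnack}
\end{equation}

In class (S) we also need a lower bound near a given $x\in T$. Let $B$ consist of the $n$ other sites nearest to $x$, with $2k\le n<N$, and let $p_0$ be uniform on $B\setminus T$. Then $P_s\le2/n\le1/k$.

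We estimate the decay of $P=P_s$ in the manner of Nash \cite{Nash}. At most $3/P$ sites are red or have $p_s>P/2$. Suppose $P\ge8/N$. Among the $\lceil6/P\rceil$ sites nearest to a maximum of $p_s$, at least $3/P$ are then of neither kind. Each is coupled to the maximum by $J\ge cP^{1+\beta}$. Equation~(\ref{eq:heat}) gives, for almost every $s$,
\begin{equation}
\dot P\le-cP^{1+\beta}\quad\text{while }P\ge8/N.\label{eq:nash}
\end{equation}
It follows that $\int_0^tP_s\,ds\le8t/N+Cn^{\beta-1}$, and we may take
\[
b=256k/(N\epsilon)+Ckn^{\beta-1}.
\]

Choose $n=\lceil C_1k^{1/(1-\beta)}\rceil$ with $C_1$ large, and let $k\le c_1N^{1-\beta}$ with $c_1$ small. Then $2k\le n<N$, $b\le0.2$, and $\kappa<2$. By Eq.~(\ref{eq:two}), the mean of $\psi(T+y)$ over $B\setminus T$ is at least $0.58\mathcal Z(T)\ge m(T)/2$. This set has at least $n/2$ sites, and $D_{xy}\ge cn^{-1-\beta}$ on it. Equation~(\ref{eq:key}) therefore gives $\delta_k\ge cn^{-\beta}/N$. For $k>c_1N^{1-\beta}$ we use Eq.~(\ref{eq:crude}) instead. Together they show that in class (S)
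\begin{equation}
\delta_k\ge\frac cN\,k^{-\beta/(1-\beta)}\quad\text{for }1\le k\le N-1.\label{eq:all}
\end{equation}

{\it The first crossings:} The energy of a few bosons in a large box is expected to be a sum over pairs \cite{HY,ZH}. We need this with a controlled error.

Write $\psi_2(\{x,y\})=f(x-y)$, normalized to mean one, and put $\omega=1-f$. In the relative coordinate $r\ne0$,
\[
(Kf)(r)=2\sum_{r'\ne0,r}J(r-r')[f(r)-f(r')].
\]
Since $E_2=\delta_1$, we have $K\omega=\xi$ with $\xi=(U-\delta_1)f$. Summing over $r$, and using the constant trial function for the upper bound, gives
\begin{equation}
(N-1)\delta_1=\sum_rU(r)f(r)\le4.\label{eq:delta1}
\end{equation}
So $\xi$ has sum zero and $\sum|\xi|\le8$. All jump rates of $K$ are at least $2\epsilon/N$. Hence
\begin{equation}
\sum_r|e^{-sK}\xi|\le8e^{-\epsilon s},\qquad\sum_r|\omega|\le\frac8\epsilon,\label{eq:omega}
\end{equation}
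where we used $\omega=\int_0^\infty e^{-sK}\xi\,ds$.

For $k$ particles let $\Omega(S)=\sum_I\omega_I$, where $I$ runs over the pairs in $S$. Because $K$ is a linear combination of site permutations, $K\Omega=\sum_I\xi_I$. Therefore
\[
\mathcal H(1-\Omega)=\delta_1\Big[\binom k2-\Omega\Big]-R,\qquad R=\sum_{I\ne I'}U_I\omega_{I'} .
\]
Let $\langle\cdot\rangle$ be the average with weights proportional to $\psi_k(S)$. Taking the scalar product of the last identity with $\psi_k$ gives
\begin{equation}
E_k-\binom k2\delta_1=(E_k-\delta_1)\langle\Omega\rangle-\langle R\rangle .\label{eq:pairs}
\end{equation}

Let $2\le k\le N\epsilon/640$, and label the particles at random. By Eq.~(\ref{eq:harnack}), each particle has probability at most $4/N$ of being at a given site, conditionally on all the others. Thus $\langle|\omega_{I'}|\rangle\le32/(N\epsilon)$ for each labeled pair. If $I\ne I'$, we first average over a particle of $I\setminus I'$, and obtain $\langle U_I|\omega_{I'}|\rangle\le512/(N^2\epsilon)$. The constant trial function gives $0\le E_k\le Ck^2/N$. So the right side of Eq.~(\ref{eq:pairs}) is $O(k^4/N^2\epsilon)$, and
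\begin{equation}
\delta_k=\delta_1+O\Big(\frac{k^4}{N^2\epsilon}\Big)\quad\text{for }k+1\le\frac{N\epsilon}{640}.\label{eq:few}
\end{equation}

It remains to find $g=\lim N\delta_1$. For large $N$, Eq.~(\ref{eq:harnack}) gives $|\omega|\le1$. In class (K), Eq.~(\ref{eq:omega}) and the Cauchy-Schwarz inequality yield
\[
\Big(\sum U\omega\Big)^2\le\frac8\epsilon\sum U^2\to0 .
\]
Indeed, $\sum U^2\to0$ for $\alpha<d$, and $\sum U^2=O(1/\ln^2N)$ for $\alpha=d$. Equation~(\ref{eq:delta1}) then gives $g=2(1+\Delta)$.

In class (S), let $X_s$ be the walk generated by $-K$ in the relative coordinate. Its law obeys Eq.~(\ref{eq:heat}) at double speed, with one red particle fixed at the origin. By Eq.~(\ref{eq:nash}), its transition probabilities are at most $8/N+Cs^{-1/\beta}$. Split each time interval in $e^{-sK}\omega=\int_s^\infty e^{-s'K}\xi\,ds'$ into halves, and apply Eq.~(\ref{eq:omega}) on one half and this bound on the other. The result is
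\begin{equation}
\max_r|e^{-sK}\omega|\le Cs^{1-1/\beta}+C/(N\epsilon).\label{eq:tail}
\end{equation}

The Feynman-Kac formula for two particles is
\begin{equation}
f(r)=e^{s\delta_1}\mathbb E_r\Big\{e^{-\int_0^sU(X_{s'})ds'}[1-\omega(X_s)]\Big\}.\label{eq:FK2}
\end{equation}
Dropping $U$ and taking $s=\sqrt N$ shows that $\max f\le1+o(1)$. So $|\omega|\le\omega+o(1)$, and Eq.~(\ref{eq:tail}) gives $\mathbb E_r|\omega(X_s)|\le Cs^{1-1/\beta}+o(1)$. At fixed $s$ the walk converges to the corresponding walk on $\mathbb Z^d\setminus\{0\}$, because the rates converge in $\ell^1$. We let $L\to\infty$ and then $s\to\infty$ in Eq.~(\ref{eq:FK2}). Dominated convergence in Eq.~(\ref{eq:delta1}) gives
\begin{equation}
g=\sum_{r\ne0}U(r)\,\mathbb E_r\exp\Big[-\int_0^\infty U(X_s)ds\Big],\label{eq:g}
\end{equation}
with the limiting couplings. Equation~(\ref{eq:all}) at $k=1$ shows that $g>0$.

For XY couplings, $U(r)=2J(r)$ is exactly the rate of the omitted jump to the origin. Then $g/2$ is the probability that a random walk with step distribution $J$ never returns to its starting point. Thus
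\begin{equation}
g=\frac2G,\qquad G=\int_{[-\pi,\pi]^d}\frac{d^dq}{(2\pi)^d}\,\frac1{1-\hat J(q)},\label{eq:G}
\end{equation}
where $\hat J(q)=\sum_rJ(r)\cos(q\cdot r)$.

{\it Partial-state fidelity susceptibility:} Put $a_j=(\sqrt{j+1}-\sqrt j)^2$, which decreases in $j$ and is at most $1/(j+1)$. Equation~(\ref{eq:F}) says that $1-F_j=(a_j+a_{N-1-j})/2N$. Hence
\begin{equation}
\chi_j=[1+O(1/N)]\,\frac{a_j+a_{N-1-j}}{N\delta_{j+1}^2}\le\frac{C}{N(j+1)\delta_{j+1}^2}.\label{eq:chibound}
\end{equation}
By Eq.~(\ref{eq:few}), in both classes and uniformly for $j\le\ln^3N$,
\begin{equation}
\chi_j=\frac N{g^2}\left[(\sqrt{j+1}-\sqrt j)^2+o(1)\right].\label{eq:profile}
\end{equation}
The square equals $1$ at $j=0$ and is less than $0.18$ for $j\ge1$.

For the other crossings we insert Eqs.~(\ref{eq:crude}) and (\ref{eq:all}) into Eq.~(\ref{eq:chibound}):
\begin{equation}
\chi_j\le\begin{cases}CN\ln^2N/(j+1)&\text{in class (K)},\\[2pt]
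CN(j+1)^{-(1-3\beta)/(1-\beta)}&\text{in class (S)}.\end{cases}\label{eq:far}
\end{equation}
For $j>\ln^3N$ both bounds are $o(N)$, provided $\beta<1/3$ in the second. The maximum is therefore at $j=0$, which proves Eq.~(\ref{eq:main}).

For XY couplings the maximum is asymptotic to $N/4$ throughout class (K). The case $\alpha=0$ is the LMG result of Ref.~\cite{KHG}. For $d<\alpha<4d/3$ it is asymptotic to $NG^2/4$ with $G>1$, so the exponent is unchanged but the amplitude exceeds its mean-field value.

Two remarks concern shorter ranges. First, in class (S) with $1/3\le\beta<1$, Eq.~(\ref{eq:profile}) still holds. Using Eq.~(\ref{eq:far}) for $j\le N^{1-\beta}$ and Eq.~(\ref{eq:crude}) beyond, we obtain
\begin{equation}
cN\le\max_j\chi_j\le CN^{3\beta}.
\end{equation}

Second, the divergence suggested in Ref.~\cite{KHG} occurs for all translation-invariant couplings that connect the torus and satisfy $|J^z|\le J$ and $U\not\equiv0$. Equation~(\ref{eq:crude}) gives $\delta_k\ge0$ for them by continuity, and $\delta_1=E_2>0$, so $\chi_0=-\ln(1-1/N)/\delta_1^2$. Take the trial function
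\[
\tilde f(r)=\frac1N\sum_{q\ne0}\frac{1-\cos(q\cdot r)}{1-\hat J(q)},
\]
whose mean over the torus is $G_N=N^{-1}\sum_{q\ne0}[1-\hat J(q)]^{-1}$. It vanishes at the origin and satisfies $(K+2J)\tilde f=2/N$ elsewhere. Thus $\sum\tilde f(K+2J)\tilde f=2G_N$, while $\sum\tilde f^2\ge NG_N^2$. Since $K+U\le2(K+2J)$, we get $\delta_1\le4/(NG_N)$ and
\begin{equation}
\chi_0\ge NG_N^2/16 .\label{eq:lower}
\end{equation}
For nearest-neighbor couplings the right side is of order $N^3$, $N\ln^2N$, and $N$ in dimensions one, two, and at least three. This agrees with the chain \cite{KHG} and with the known two-particle energy in two dimensions \cite{ZH}.

The Heisenberg antiferromagnet with even $L$ is the nearest-neighbor case $J^z=J$, after a rotation of one sublattice. In this frame, adding an XY exchange that decays as $r^{-\alpha}$, with $d<\alpha<4d/3$ and any fixed positive strength, puts it in class (S). In one dimension such a term changes the growth of the maximum from $N^3$ to $N$.

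In summary, we have found the position, the exponent, and the amplitude of the maximum of the partial-state fidelity susceptibility for easy-plane XXZ models with $\alpha<4d/3$, in every dimension. The main step is Eq.~(\ref{eq:key}), which bounds each spacing between crossings by a conditional average in a single ground state. We have not located the maximum for $\alpha\ge4d/3$, and for purely nearest-neighbor models we have proved only the lower bound (\ref{eq:lower}). A matching upper bound there requires control of the spacings at finite magnon density without the help of long jumps, which we leave open.

\end{document}
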